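\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Critical regularity from roots of dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Kim--Koberda
and Mann--Wolff that, for $M=[0,1]$, $S^1$ or $\R$, some finitely generated
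group of $C^\alpha$ diffeomorphisms of $M$ embeds in $\Diff^\beta(M)$ for no
$\beta>\alpha$. The proof uses no rigidity or linearization theorem: it
rests on the pigeonhole principle and Rolle's theorem. It applies to all
$\alpha\geq 1$, and separates any two inequivalent concave moduli of
continuity. We also shorten the proof of Mann and Wolff's map recognition
theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
How smoothly can a given group act on a given manifold? In dimension one,
Tsuboi~\cite{Tsuboi} and Cantwell--Conlon~\cite{CC88} found actions and
foliations of class $C^r$ that no topological conjugacy can make $C^{r+1}$.
It is harder to find such an obstruction in the abstract group, since all of
its faithful actions must then be controlled. Say that a subgroup of
$\Diff^\alpha(M)$ has \emph{critical regularity $\alpha$} if it embeds in
$\Diff^\beta(M)$ for no $\beta>\alpha$. Kim and Koberda~\cite{KK} constructed
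finitely generated groups of every critical regularity $\alpha\geq1$ on the
interval and the circle. Mann and Wolff~\cite{MW} gave a much shorter proof
for $\alpha>1$, and treated the line as well. Recently Escayola and
Nyberg-Brodda~\cite{ENB} extended the result to spheres and projective
spaces, taking the one-dimensional theorem as input.

The argument of~\cite{MW}, the simplest that we know of, shows that any
sufficiently smooth faithful action of a suitable group contains a smoothly
conjugate copy of the original action. It combines two map recognition
theorems, the conjugacy and multiplier theorems of
Bonatti--Monteverde--Navas--Rivas~\cite{BMNR}, and a sharp form of Sternberg
linearization. The circle and the line also require results of Calegari and
Matsumoto on Euler numbers, and the line requires Thurston stability.

\subsection{Results}
We show that these tools can all be dispensed with. Our main purpose is to
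give a direct proof of the following statement.

\begin{theorem}[Critical regularity; \cite{KK}, {\cite[Theorem~1.6]{MW}}]
\label{thm:crit}
Let $M$ be $[0,1]$, $S^1$ or $\R$, and let $\alpha\geq1$ be real. Then
$\Diff^\alpha(M)$ has a finitely generated subgroup of critical regularity
$\alpha$, and indeed continuum many pairwise non-isomorphic ones.
\end{theorem}

It is no more work to use a finer scale of regularities.

\begin{definition}
A \emph{modulus} is a concave homeomorphism $\omega$ of $[0,+\infty)$. For an
integer $r\geq1$, a map $f$ is of class $C^{r+\omega}$ if it is $C^r$ and
locally satisfies $|f^{(r)}(x)-f^{(r)}(y)|\leq C\omega(|x-y|)$ for some
constant $C$. The $C^{r+\omega}$ diffeomorphisms of $M$ form a group, denoted
$\Diff^{r+\omega}(M)$. For $0<\theta<1$, the class $C^{r+\theta}$ is the one
given by $\omega(t)=t^\theta$.
\end{definition}

\begin{theorem}[Separation of moduli]\label{thm:moduli}
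Let $r\geq1$ be an integer, and let $\omega,\eta$ be moduli with
$\liminf_{t\to0}\eta(t)/\omega(t)=0$. There is a finitely generated group
$G\subset\Diff^{r+\omega}(\R)$, supported in a compact subset of $(0,1)$,
which does not embed in $\Diff^{r+\eta}(M)$ for any
$M\in\{[0,1],S^1,\R\}$.
\end{theorem}

The hypothesis cannot be weakened: if it fails, every $C^{r+\omega}$ map is
$C^{r+\eta}$. By comparison, \cite{KK} assumes that $\eta/\omega$ decays
faster than every negative power of $\log(1/t)$, and \cite{MW} needs a
modulus for which Sternberg linearization holds. Those papers prove more in
other directions, and we recover neither the simple groups of~\cite{KK} nor
the differential rigidity theorems of~\cite{MW}.

\subsection*{Idea of the proof}
Let $m$ copies of the group
$BS(1,2)=\langle x\mapsto 2x,\ x\mapsto x+1\rangle$ act on $m$ disjoint
intervals. Let $f_-$ and $f_+$ act on each of these as $N$-th roots of the
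dilations of ratio $2$ centered at $-1$ and $1$. The two dilations map the
two halves of $[-1,1]$ onto the whole, so in any coordinate one of them has
derivative at least $2$ somewhere. Three obvious relations force this picture
to reappear, on $m$ disjoint intervals, in every faithful $C^1$ action on a
compact $1$-manifold. On each interval, one of $f_\pm'$ then differs from $1$
by at least a constant times $1/N$. But some of the intervals have length
$O(1/m)$, and in class $C^\beta$ Rolle's theorem bounds the difference by
$O(m^{1-\beta})$. So $N$ must be at least of order $m^{\beta-1}$, whereas in
class $C^\alpha$ it can be taken close to $m^{\alpha-1}$.

Several ingredients are borrowed. Slow diffeomorphisms on many small
intervals go back to~\cite{Tsuboi,CC88}, and our use of Rolle's theorem
follows~\cite[Section~2]{KK}. Both \cite{KK} and~\cite{MW} use
Baumslag--Solitar groups to control supports. The simplification comes from
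the pair $f_\pm$, whose relations bound a derivative from below directly, so
that no conjugacy has to be built or smoothed. Beyond calculus, we use only
the basic properties of the rotation number.

\subsection*{Map recognition}
Our proof does not need the general recognition theorem of Mann and Wolff.
That theorem also admits a shorter proof, which we give in
Section~\ref{sec:reco}.

\begin{theorem}[Map recognition; {\cite[Theorem~1.2]{MW}}]\label{thm:reco}
Let $X$ be a Hausdorff space, $\Gamma\subset\Homeo(X)$ a subgroup, and
$f,h\in\Homeo(X)$. Let
$\phi\colon\langle\Gamma,f\rangle\to\langle\Gamma,h\rangle$ be an isomorphism
that fixes each element of $\Gamma$ and sends $f$ to $h$. Then $f=h$ in each
of the following cases.
\begin{enumerate}
\item Every nonempty open set contains the support of a nontrivial element
of~$\Gamma$.
\item The map $f$ is the identity on some nonempty open set, and for every
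nonempty open set $U$, some element of $\Gamma$ maps $X\smallsetminus U$
into $U$.
\end{enumerate}
\end{theorem}


\section{Construction of the group}\label{sec:group}

Fix $r,\omega,\eta$ as in Theorem~\ref{thm:moduli}. In this section we define
a group $H$ with six generators. The group $G$ will be a slight enlargement
of $H\times H\times H$. Concavity is used only through the fact that
$\omega(t)/t$ and $\eta(t)/t$ are nonincreasing. In particular
$\eta(ct)\leq c\,\eta(t)$ for $c\geq1$.

\subsection{Affine maps on an interval}
Set $a^t(x)=2^tx$, $a=a^1$ and $b(x)=x+1$. Then
$d_\pm^{\,t}=b^{\pm1}a^tb^{\mp1}$ is the dilation of ratio $2^t$ centered at
$\pm1$.

We transfer these maps to a compact interval by the flattening trick of
Muller and Tsuboi (see~\cite{TsuboiFlat}). Fix a smooth diffeomorphism
$\psi\colon(0,1)\to\R$ such that $\psi(x)=-\exp(e^{1/x})$ and
$\psi(1-x)=-\psi(x)$ for $x$ near $0$. For $h\in\Homeo_+(\R)$, let $\hat h$
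equal $\psi^{-1}h\psi$ on $(0,1)$ and the identity elsewhere. For a compact
interval $J$, let $h_J=\lambda\hat h\lambda^{-1}$, where $\lambda$ is the
increasing affine map taking $[0,1]$ onto $J$. The map $h\mapsto h_J$ is an
injective morphism.

Near $0$, the vector fields $\partial_y$ and $y\partial_y$ pull back under
$\psi$ to
\[
\frac1{\psi'(x)}=x^2e^{-1/x}\exp(-e^{1/x})
\qquad\text{and}\qquad
\frac{\psi(x)}{\psi'(x)}=-x^2e^{-1/x}.
\]
Both vanish to infinite order at $0$, and likewise at $1$, so they extend by
zero to smooth vector fields on $\R$. Hence $h\mapsto\hat h$ takes each
one-parameter group of affine maps to a $C^\infty$ flow on $\R$.

\subsection{The maps $f_\pm$}
For each $k\geq1$, choose a power of $1/2$, denoted $\ell_k$, such that
\[
\ell_k\leq4^{-k}\qquad\text{and}\qquad
\eta(\ell_k)\leq4^{-kr}\omega(\ell_k).
\]
This is possible because rounding $t$ down to a power of $1/2$ at most
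doubles $\eta(t)/\omega(t)$. Cut $[2^{-k},2^{1-k}]$ into a family
$\mathcal J_k$ of $m_k=2^{-k}/\ell_k\geq2^k$ closed intervals of length
$\ell_k$, and put
\[
N_k=\left\lceil\frac1{\ell_k^{\,r-1}\omega(\ell_k)}\right\rceil.
\]
Since $1/m_k=2^k\ell_k$, these choices give
\begin{equation}\label{eq:small}
N_k\,m_k^{1-r}\,\eta(1/m_k)
\leq2^{kr}N_k\,\ell_k^{\,r-1}\eta(\ell_k)
\leq2^{-kr}\bigl(1+\omega(1)\bigr)\longrightarrow0 .
\end{equation}

For $t\in[0,1]$, let $f_\pm^t$ equal $(d_\pm^{\,t/N_k})_J$ on each
$J\in\mathcal J_k$, for all $k$, and the identity outside $(0,1]$. We write
$f_\pm=f_\pm^1$. This map is the square of $f_\pm^{1/2}$.

\begin{lemma}\label{lem:reg}
The maps $f_\pm^t$ belong to $\Diff^{r+\omega}(\R)$.
\end{lemma}

\begin{proof}
The function $u=f_\pm^t-\id$ is the sum of the smooth functions
$u_J=(d_\pm^{\,t/N_k})_J-\id$, each supported in its own interval
$J\in\mathcal J_k$. The time-$s$ map of a compactly supported smooth flow is
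within $O(s)$ of the identity in the $C^{r+1}$ norm, for $0\leq s\leq1$.
Rescaling from $[0,1]$ to $J$, we get
\[
|u_J^{(j)}|\leq C\ell_k^{\,1-j}/N_k\leq C\ell_k^{\,r-j}\omega(\ell_k)
\qquad(0\leq j\leq r+1),
\]
with $C$ independent of $J$ and $k$. The intervals have disjoint interiors
and $\omega(\ell_k)\to0$, so the sum converges in the $C^r$ norm. Thus $u$ is
$C^r$, and $u',\dots,u^{(r)}$ vanish outside the interiors of the intervals.
In particular $f_\pm^t$ has positive derivative everywhere. For $x,y$ in the
same $J\in\mathcal J_k$, the case $j=r+1$ gives
\[
|u^{(r)}(x)-u^{(r)}(y)|\leq C|x-y|\,\omega(\ell_k)/\ell_k
\leq C\omega(|x-y|).
\]
For any other pair $x,y$, either $u^{(r)}(x)=0$, or the interval containing
$x$ has an endpoint between $x$ and $y$, at which $u^{(r)}$ vanishes. In both
cases $|u^{(r)}(x)|\leq C\omega(|x-y|)$. The same bound holds for
$|u^{(r)}(y)|$, and the lemma follows.
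\end{proof}

\subsection{Three relations}
Define
\[
H=\langle a,\ b,\ \hat a,\ \hat b,\ f_-,\ f_+\rangle .
\]
Each $J\in\mathcal J_k$ is the image of $[0,1]$ under a map $a^{-i}b^j$ with
$i,j\in\Z$. So $a_J$ and $b_J$ lie in $H$, and the pair $(a_J,b_J)$ is
conjugate in $H$ to $(\hat a,\hat b)$. For distinct $J,J'\in\mathcal J_k$,
the following hold by construction.
\begin{enumerate}
\item[(R1)] If $g$ is $a_J$, $f_-^{N_k}$ or $f_+^{N_k}$, then
$gb_Jg^{-1}=b_J^2$.
\item[(R2)] The map $f_\pm$ commutes with $b_J^{\pm1}a_Jb_J^{\mp1}$.
\item[(R3)] The map $b_{J'}$ commutes with $a_J$ and $b_J$.
\end{enumerate}


\section{Actions on the interval and the circle}\label{sec:compact}

In this section $M$ is $[0,1]$ or $S^1=\R/\Z$. Our goal is the following
statement, which is the heart of the paper.

\begin{proposition}\label{prop:compact}
Every morphism $H\to\Diff_+^{r+\eta}(M)$ has $\hat b$ in its kernel.
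\end{proposition}

Recall that if an orientation preserving homeomorphism of $M$ has a fixed
point, then all its periodic points are fixed. We need one fact about
$BS(1,2)$. It is known (see~\cite{CC02,GL,BMNR}), and we prove it by a short
variant of the growth argument of Cantwell and Conlon~\cite{CC02}.

\begin{lemma}\label{lem:finite}
Let $g,h\in\Diff^1_+(M)$ satisfy $ghg^{-1}=h^2$. Then $\Fix(h)$ is nonempty
and $g$-invariant, and $M\smallsetminus\Fix(h)$ has finitely many components.
\end{lemma}

\begin{proof}
On the circle, the rotation number of $h$ equals its own double, so it is
zero. Thus $h$ has a fixed point in all cases, and
$g(\Fix(h))=\Fix(h^2)=\Fix(h)$. So $g$ permutes the components of
$M\smallsetminus\Fix(h)$, while $h$ preserves each of them.

For a component $I$ and a diffeomorphism $u$, let
$V_I(u)=\sup_I\log u'-\inf_I\log u'$. Call $I$ \emph{good} if $V_I(g)$,
$V_I(g^{-1})$ and $V_I(h)$ are at most $\frac13\log2$. By uniform continuity,
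all but finitely many components are good. Suppose that there are infinitely
many components. Then there is one, $I$, such that $g^{-j}(I)$ is good for
all $j\geq0$. Indeed, if $g$ has an infinite orbit of components, we go far
enough back along it. Otherwise there are infinitely many orbits, and one of
them consists of good components.

Let $v(n)=\sup_{j\geq0}V_{g^{-j}(I)}(h^n)$. For $e\in\{0,1\}$ we have
$h^{2n+e}=h^egh^ng^{-1}$, so the chain rule gives $v(2n+e)\leq v(n)+\log2$.
As $v(0)=0$, induction yields $v(n)\leq\log(2n)$ for $n\geq1$. Since
$h^n(I)=I$, the derivative of $h^n$ equals $1$ somewhere in $I$, and is
therefore at least $1/(2n)$ throughout $I$. Let $D\subset I$ be the open
interval between a point and its image under $h$. The intervals $h^n(D)$ are
disjoint, yet their total length is at least $\sum_n|D|/(2n)=\infty$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
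Suppose that $H$ acts on $M$ by orientation preserving $C^{r+\eta}$
diffeomorphisms, with $\hat b$ acting nontrivially. From now on, elements of
$H$ stand for their images under this action. Each $b_J$ is nontrivial, being
conjugate to $\hat b$. Choose a component $I_J$ of
$M\smallsetminus\Fix(b_J)$. Below, $J$ and $J'$ are distinct members of
$\mathcal J_k$.

\smallskip\noindent\textbf{Step 1: invariance.}
By Lemma~\ref{lem:finite}, the endpoints of the components of
$M\smallsetminus\Fix(b_J)$ form a nonempty finite set $E_J$. By (R1) and
(R3), this set is invariant under $a_J$, $f_\pm^{N_k}$ and $b_{J'}$. Its
points are thus periodic for $a_J$, $f_\pm$ and $b_{J'}$. All the $a_J$ are
conjugate, so there is an integer $q\geq1$, independent of $J$ and $k$, such
that each of the maps
\[
a_J^q,\qquad g_-=f_-^q,\qquad g_+=f_+^q
\]
has a fixed point. (On the interval, $q=1$ will do.) So does $b_{J'}$, by
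Lemma~\ref{lem:finite}. These four maps therefore fix $E_J$ pointwise, and
preserve $I_J$.

\smallskip\noindent\textbf{Step 2: expansion.}
Identify $I_J$ with $\R$ by a homeomorphism that turns $b_J$ into
$x\mapsto x+1$. By (R1), each of the maps $a_J^q$ and $g_\pm^{N_k}$ satisfies
\begin{equation}\label{eq:shift}
F(x+1)=F(x)+2^q .
\end{equation}
Hence $a_J^q(x)-2^qx$ is bounded, and $a_J^q$ has a largest fixed point in
this coordinate. Translate the coordinate so that this point is $0$. The
largest fixed point of $b_J^{\pm1}a_J^qb_J^{\mp1}$ is then $\pm1$. An
increasing homeomorphism that commutes with a map must fix the largest fixed
point of that map, so (R2) and (R3) give
\[
g_-(-1)=-1,\qquad g_+(1)=1,\qquad b_{J'}(0)=0 .
\]
By~\eqref{eq:shift}, it follows that
\[
g_-^{N_k}([-1,0])=[-1,2^q-1]\qquad\text{and}\qquad
g_+^{N_k}([0,1])=[1-2^q,1].
\]
Both images contain $[-1,1]$. Now measure lengths and derivatives in $M$. One
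of the arcs $[-1,0]$ and $[0,1]$ is at most half as long as their union, so
one of the maps $g_\pm^{N_k}$ has derivative at least $2$ somewhere in $I_J$.
By the chain rule,
\begin{equation}\label{eq:lower}
\max_\pm\ \sup_{I_J}\,(g_\pm'-1)\ \geq\ 2^{1/N_k}-1\ \geq\ \frac{\log2}{N_k}.
\end{equation}

\smallskip\noindent\textbf{Step 3: disjointness.}
The endpoints of $I_J$ are fixed by $b_{J'}$, so they do not lie in $I_{J'}$.
The same holds with $J$ and $J'$ exchanged, so $I_J$ and $I_{J'}$ are
disjoint or equal. They are not equal, because $b_{J'}$ fixes a point of
$I_J$ by Step~2.

\smallskip\noindent\textbf{Step 4: counting.}
Take $k$ large enough that $m_k\geq2r$. The $m_k$ disjoint intervals $I_J$,
$J\in\mathcal J_k$, provide $\lfloor m_k/r\rfloor\geq m_k/(2r)$ disjoint
blocks of $r$ consecutive intervals. One block therefore spans a closed arc
$K$ of length $|K|\leq2r/m_k$. The endpoints of its intervals give at least
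$r+1$ fixed points of $g_\pm$ in $K$, among them the endpoints of $K$. View
$K$ as an interval of $\R$, and let $u=g_\pm-\id$ on $K$.

By Rolle's theorem, each of $u',\dots,u^{(r)}$ vanishes somewhere in $K$.
Hence $\sup_K|u^{(r)}|\leq C\eta(|K|)$, where $C$ depends only on $g_\pm$,
and $\sup_K|u^{(j)}|\leq|K|\sup_K|u^{(j+1)}|$ for $1\leq j<r$. Together
with~\eqref{eq:lower}, this yields
\[
\frac{\log2}{N_k}\ \leq\ C|K|^{r-1}\eta(|K|)
\ \leq\ C(2r)^r\,m_k^{1-r}\,\eta(1/m_k)
\]
for all large $k$, which contradicts~\eqref{eq:small}.
\end{proof}


\section{Actions on the line and critical regularity}\label{sec:line}

\subsection{Reduction to the compact case}
As in~\cite[Section~6]{MW}, we pass from the line to a circle by taking the
quotient by an element without fixed points. Here that element is supplied by
a commuting copy of $H$.

\begin{proposition}\label{prop:line}
Let $H_1,H_2,H_3$ be copies of $H$, and let $\hat a_i,\hat b_i\in H_i$
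correspond to $\hat a,\hat b$. Every morphism
$H_1\times H_2\times H_3\to\Diff_+^{r+\eta}(\R)$ has some $\hat b_i$ in its
kernel.
\end{proposition}

\begin{proof}
Suppose not. Let $\Fix(H_i)$ be the set of global fixed points of $H_i$, and
let $L_i$ be a component of $\R\smallsetminus\Fix(H_i)$ on which $\hat b_i$
acts nontrivially. By Proposition~\ref{prop:compact} for the interval, each
$L_i$ is unbounded. So two of them, say $L_1$ and $L_2$, are unbounded on the
same side. The group $H_2$ preserves $\Fix(H_1)$ and the orientation, so it
fixes the finite endpoint of $L_1$, if there is one. Thus $L_2\subset L_1$.
By symmetry $L_1=L_2$, and we call this interval $L$.

We claim that some $z\in H_1$ has no fixed point in $L$. Let $S$ be a finite
symmetric generating set of $H_2$, and put $\sigma(x)=\max_{s\in S}s(x)$.
This is a homeomorphism of $L$ that commutes with $H_1$ and satisfies
$\sigma(x)>x$ for all $x\in L$. Fix $c\in L$. If $h\in H_1$ has a fixed point
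in $L$, then it fixes the $\sigma$-orbit of that point. This orbit meets
$[c,\sigma(c)]$, so $h(c)\leq\sigma(c)$. If this held for all $h\in H_1$,
the supremum of the $H_1$-orbit of $c$ would be a point of $L$ fixed by
$H_1$. This proves the claim.

Inverting $z$ if necessary, assume $z(c)>c$. Choose a $C^{r+\eta}$
diffeomorphism $\chi\colon[0,1]\to[c,z(c)]$ with $\chi(t)=c+t$ near $0$ and
$\chi(t)=z(c+t-1)$ near $1$. The rule $\chi(t+1)=z(\chi(t))$ extends it to a
$C^{r+\eta}$ diffeomorphism $\R\to L$. In this coordinate $z$ is the unit
translation, so the action of $H_2$ descends to $\R/\Z$. By
Proposition~\ref{prop:compact} for the circle, $\hat b_2$ acts on $L$ as a
power of $z$, and hence commutes there with $\hat a_2$. The relation
$\hat a_2\hat b_2\hat a_2^{-1}=\hat b_2^2$ now makes $\hat b_2$ trivial on
$L=L_2$, a contradiction.
\end{proof}

\subsection{Conclusion}
It remains to make the group compactly supported, and to allow for actions
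that reverse orientation.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
By Section~\ref{sec:group}, each of the six generators of $H$ has a square
root $s$ that is either an increasing affine map or a compactly supported
$C^{r+\omega}$ diffeomorphism. In both cases $s_T\in\Diff^{r+\omega}(\R)$ for
every compact interval $T$. Choose disjoint compact intervals
$T_1,T_2,T_3\subset(0,1)$, and let $G$ be generated by the eighteen maps
$s_{T_i}$.

The group $G$ contains $H_1\times H_2\times H_3$, where
$H_i=\{h_{T_i}\mid h\in H\}\simeq H$. This subgroup is generated by squares
of elements of $G$, so any morphism $G\to\Diff^{r+\eta}(M)$ sends it into
$\Diff_+^{r+\eta}(M)$. By Proposition~\ref{prop:compact} or
Proposition~\ref{prop:line}, the morphism is not injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Write $\alpha=r+\theta$ with $r$ an integer and $0\leq\theta<1$. For $s>0$,
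the functions
\[
\omega_s(t)=\frac{t^\theta}{(\log(1/t))^s}
\qquad\text{and}\qquad
\eta_s(t)=\frac{\omega_s(t)}{\log\log(1/t)}
\]
tend to $0$ at $0$ and are increasing and concave near $0$, so their germs
extend to moduli. Let $G_s$ be the group that Theorem~\ref{thm:moduli}
associates to $r,\omega_s,\eta_s$. Being compactly supported in $(0,1)$, it
may be viewed as a subgroup of $\Diff^{r+\omega_s}(M)\subset\Diff^\alpha(M)$.
It does not embed in $\Diff^{r+\eta_s}(M)$, which contains $\Diff^\beta(M)$
for every $\beta>\alpha$, and also contains $G_{s'}$ for every $s'>s$. So the
groups $G_s$ have critical regularity $\alpha$ and are pairwise
non-isomorphic.
\end{proof}

\begin{remark}
Kim and Koberda also consider groups that embed in $\Diff^\delta(M)$ for all
$1\leq\delta<\alpha$ but not in $\Diff^\alpha(M)$. For $\alpha>1$,
Theorem~\ref{thm:moduli} provides these too: write $\alpha=r+\theta$ with
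$0<\theta\leq1$, and take $\eta(t)=t^\theta$ and
$\omega(t)=t^\theta\log(1/t)$ near $0$.
\end{remark}


\section{Proof of Theorem~\ref{thm:reco}: recognizing maps}\label{sec:reco}

This section is independent of the previous ones. We reduce both cases of the
theorem to a single property.
\begin{itemize}
\item[$(*)$] For every nonempty open set $U$, there is a nontrivial
$g_U\in\langle\Gamma,f\rangle$ such that $g_U$ and $\phi(g_U)$ are both the
identity outside $U$.
\end{itemize}
The next lemma is a form of the displacement argument familiar from
reconstruction theorems such as Rubin's~\cite{Rubin}.

\begin{lemma}\label{lem:star}
If $(*)$ holds, then $f=h$.
\end{lemma}

\begin{proof}
Otherwise there is a nonempty open set $U$ with $f(U)\cap h(U)=\emptyset$.
The map $u=fg_Uf^{-1}$ moves some point of $f(U)$, so it moves some nonempty
open set $V\subset f(U)$ off itself. Hence $u$ does not commute with $g_V$.
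But $\phi(u)$ and $\phi(g_V)$ are the identity outside the disjoint sets
$h(U)$ and $V$ respectively, so they commute. This contradicts the
injectivity of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reco}]
In case (1), property $(*)$ holds with $g_U\in\Gamma$.

In case (2), let $f$ be the identity on the nonempty open set $W$. We may
assume $f\neq\id$, so that $X$ has at least three points. For each nonempty
open set $U$, choose $\gamma_U\in\Gamma$ mapping $X\smallsetminus U$ into
$U$. Its inverse has the same property.

We first check that $h$ is the identity on $W$, by the computation
of~\cite[Lemma~2.2]{MW}. Suppose that $h$ moves $x\in W$. Pick
$y\notin\{x,h^{-1}(x)\}$, and an open neighborhood $U\subset W$ of $x$ that
is disjoint from $h(U)$ and from $\{y,h(y)\}$. The map
$\gamma_Uf\gamma_U^{-1}$ is the identity outside $U$, so it commutes with
$f$. Therefore $h_1=\gamma_Uh\gamma_U^{-1}$ commutes with $h$. However,
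$hh_1(\gamma_Uy)=h\gamma_Uh(y)$ lies in $h(U)$, while $h_1h(\gamma_Uy)$ lies
in $h_1(X\smallsetminus U)\subset\gamma_Uh(U)\subset U$. This is a
contradiction.

Now let $U$ be any nonempty open set. Put $\gamma=\gamma_{U\cap W}$ if $U$
meets $W$, and $\gamma=\gamma_U\gamma_W$ otherwise. Then
$\gamma(X\smallsetminus W)\subset U$, so $g_U=\gamma f\gamma^{-1}$ satisfies
$(*)$. In both cases Lemma~\ref{lem:star} gives $f=h$.
\end{proof}


\end{document}
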